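\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definitions}[theorem]{Definitions}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\C{\mathcal{C}}
\newcommand\D{\mathcal{D}}
\newcommand\K{\mathcal{K}}
\newcommand\LL{\mathcal{L}}
\newcommand\EX{\mathbb{EX}}
\newcommand\DEF{\mathbb{DEF}}
\newcommand\ABEX{\mathbb{ABEX}}
\newcommand\DEFA{\mathbb{DEF}^+}
\newcommand\Set{\mathrm{Set}}
\newcommand\Ab{\mathrm{Ab}}
\newcommand\Reg{\mathrm{Reg}}
\newcommand\Lex{\mathrm{Lex}}
\newcommand\Ex{\mathrm{Ex}}
\newcommand\Nat{\mathrm{Nat}}
\newcommand\ev{\mathrm{ev}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Exact and definable categories]{A short proof of the duality between exact and definable categories}
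\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the $2$-duality between small exact categories and definable categories, including Makkai's theorem that an exact category can be recovered from its models. Both halves of the duality follow from a Yoneda lemma for functors preserving products and directed colimits. We prove this lemma by writing a set of natural transformations as an equalizer of two products and passing to a filtered colimit. The additive duality is a corollary.
\end{abstract}
\maketitle

\section{Introduction}
A basic question of categorical logic is how much of a theory is remembered by its category of models. For cartesian logic the answer is the Gabriel-Ulmer duality \cite{GU} between small lex (i.e., finitely complete) categories and locally finitely presentable categories. For regular logic it is the duality
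\begin{equation}\label{Dual}
\Reg(-,\Set):\EX^{op}\leftrightarrows\DEF:(-,\Set)^{\prod\to}
\end{equation}
between small exact categories and definable categories, formulated by Kuber and Rosick\'y \cite[Theorem~3.2.5]{KR}. Write $\LL^+$ for the category $(\LL,\Set)^{\prod\to}$ of functors $\LL\to\Set$ that preserve products and directed colimits. The content of \eqref{Dual} is that the evaluation functors
\[
\B\to\Reg(\B,\Set)^+\qquad\text{and}\qquad\LL\to\Reg(\LL^+,\Set)
\]
are equivalences for every small exact $\B$ and every definable $\LL$. We prove both statements from first principles.

\subsection{Earlier proofs}
The first equivalence is Makkai's theorem \cite[Theorem~5.1]{Mak}, which sharpens Barr's embedding theorem \cite{Barr,BarrRep}. Lurie derives it from his theory of ultracategories \cite[\S2.4]{Lur}, and Stefanich extends it to $\infty$-categories \cite{Ste}. Di Liberti, Tarantino and Ye treat conceptual completeness of regular logic by Kan injectivity of toposes \cite{DTY}. The additive form of \eqref{Dual} is due to Prest and Rajani \cite{PR}.

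The argument for \eqref{Dual} in \cite{KR} quotes Makkai's theorem and the description of definable categories as finite-injectivity classes \cite{RAB}. Lack and Tendas \cite{LT} observed that it is incomplete and gave a full proof, valid also for enriched categories. Theirs is the work closest to ours. They use the small object argument to build a finitary functor of weak reflections, and weak reflections that are regular monomorphisms to obtain codensity presentations. From these they derive Barr's theorem, then Makkai's theorem, and finally the duality.

\subsection{The present proof}
Let $\LL$ be a definable subcategory of $\Lex(\C,\Set)$, and let $\ev_C\in\LL^+$ be evaluation at $C\in\C$. Everything rests on the formula
\begin{equation}\label{Yon}
X(M)\;\cong\colim_{C\in\C,\ c\in M(C)}\LL^+(\ev_C,X)\qquad(X\in\LL^+,\ M\in\LL).
\end{equation}
It appears in the proof of \cite[Proposition~3.2.2]{KR}, where it is attributed to the universal property of limits; that property does not suffice. The idea of expressing $\LL^+(\ev_C,X)$ as an equalizer and commuting this equalizer with a filtered colimit comes from \cite{LT}.

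Our simplification is that the equalizer requires no preparation. Since $X$ preserves products, the table of values of a transformation $\ev_C\to X$ is a single element of $X(P_C)$, for an explicit product $P_C$ of objects of $\LL$. Naturality of the table is a single equation in a second product. This yields \eqref{Yon} in a few lines, for all definable categories at once, and the same products detect which lex functors lie in $\LL$. Functorial weak reflections and codensity presentations are not needed. Barr's theorem and the finitary case of the theorem of \cite{RAB} come out of the proof and are not assumed. One transfinite iteration remains, in the classical argument that a regular category has enough models (Lemma~\ref{Gen}).

Apart from elementary facts about regular categories and filtered colimits, we quote only the Gabriel-Ulmer representation recalled in \S\ref{Conv}. We use the axiom of choice, ``small'' means essentially small, and ``$2$-equivalence'' means biequivalence.

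\section{Definable categories of lex functors}
In this section we fix notation and introduce the products on which the proof depends.

\subsection{Definitions and conventions}\label{Conv}
\begin{definitions}\cite{Barr,KR}
A lex category is \emph{regular} if kernel pairs have coequalizers and regular epimorphisms are stable under pullback. It is \emph{exact} if, in addition, all equivalence relations are kernel pairs. A \emph{regular functor} is a lex functor preserving regular epimorphisms.

A \emph{definable subcategory} of a locally finitely presentable category is a full subcategory closed under products, directed colimits and pure subobjects. A category equivalent to one of these is called \emph{definable}.
\end{definitions}

Small exact categories and regular functors form the $2$-category $\EX$. Definable categories and functors preserving products and directed colimits form the $2$-category $\DEF$. In both, the $2$-cells are the natural transformations. Recall that regular functors preserve images and coequalizers of kernel pairs. In a regular category, regular epimorphisms compose, and $f$ is a regular epimorphism whenever some $fg$ is.

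Up to equivalence, the locally finitely presentable categories are the categories $\K=\Lex(\C,\Set)$ with $\C$ small and lex, and the finitely presentable objects of $\K$ are the representables \cite{GU}, \cite[Theorem~1.46]{AR}. Products and filtered colimits in $\K$ are pointwise. As usual, directed and filtered colimits are interchangeable \cite[Theorem~1.5]{AR}.

For $M\in\K$, $f:D\to C$ and $d\in M(D)$ we write $fd$ for $M(f)(d)$, and $fM(D)$ for the image of $M(f)$. By the Yoneda lemma, a morphism $u:N\to M$ in $\K$ is pure precisely when
\begin{equation}\label{Pure}
u(c)\in fM(D)\ \Longrightarrow\ c\in fN(D)
\end{equation}
for all $f:D\to C$ and $c\in N(C)$. Let $I_M$ be the category of pairs $(C,c)$ with $c\in M(C)$, where a morphism $(C,c)\to(D,d)$ is an $f:D\to C$ with $fd=c$. It is filtered, and $M=\colim_{(C,c)\in I_M}\C(C,-)$.

From now on $\LL$ is a definable subcategory of $\K=\Lex(\C,\Set)$. In $\Set$, finite limits and quotients by equivalence relations commute with products and directed colimits. So $\LL^+$ has finite limits and quotients of equivalence relations, computed pointwise. Hence $\LL^+$ is exact, and its regular epimorphisms are the pointwise surjective transformations, which we call \emph{surjections}. The formula $\ev_C(M)=M(C)$ defines a lex functor $\ev:\C\to\LL^+$.

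\subsection{Reduction to a small subcategory}
Fix an infinite cardinal $\kappa$ bounding the number of morphisms of $\C$. Let $\A$ be any small full subcategory of $\LL$ containing a copy of each object of $\LL$ with at most $\kappa$ elements. The next lemma is the usual L\"owenheim-Skolem argument (cf.\ \cite[Theorem~2.33]{AR}).

\begin{lemma}\label{LS}
For $X,Y\in\LL^+$, every natural transformation $\eta:Y|_\A\to X|_\A$ extends uniquely to $Y\to X$. If $\eta$ is surjective, so is its extension.
\end{lemma}

\begin{proof}
Let $M\in\LL$, and for each $f:D\to C$ choose a section $fM(D)\to M(D)$ of $M(f)$. Take any set of at most $\kappa$ elements of $M$, add the element of $M(1)$, and close under the maps $M(f)$, the chosen sections, and the pairings $M(C)\times M(D)\to M(C\times D)$. The result is a subfunctor with at most $\kappa$ elements which preserves finite products and whose inclusion satisfies \eqref{Pure}. Taking $f$ in \eqref{Pure} to be an equalizer shows that it preserves equalizers too. It is therefore a pure subobject of $M$ in $\K$, and lies in $\LL$.

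Thus the subfunctors $M_i\subseteq M$ that lie in $\LL$ and have at most $\kappa$ elements form a directed family with union $M$, and any $M\to N$ in $\LL$ maps each $M_i$ into some $N_j$. As $X$ and $Y$ preserve directed colimits, $\colim_i\eta_{M_i}:Y(M)\to X(M)$ is natural in $M$ and is the only possible extension. A directed colimit of surjections is surjective.
\end{proof}

\subsection{Tautological products}\label{Taut}
For $C\in\C$ consider the following object of $\LL$ and its tautological element:
\[
P_C=\prod_{A\in\A,\ a\in A(C)}A,\qquad \delta_C\in P_C(C),\quad \pi_a(\delta_C)=a.
\]
Here $\pi_a:P_C\to A$ is the projection indexed by $(A,a)$. A morphism $f:D\to C$ induces $f^*:P_C\to P_D$ by $\pi_d f^*=\pi_{fd}$. This is functorial, and $f^*(\delta_C)=f\delta_D$. So for each $M\in\K$ we obtain an object of $\LL$ and a morphism of $\K$,
\[
P(M)=\colim_{(C,c)\in I_M}P_C,\qquad u:M\to P(M),\quad u(c)=i_c(\delta_C),
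\]
where $i_c:P_C\to P(M)$ is the colimit injection. This is a variant of the familiar embedding of a directed colimit in a reduced product (cf.\ \cite[Proposition~2.1.5]{KR}). If $M\in\A$, then the projections $\pi_c:P_C\to M$ form a cocone, and the induced map $P(M)\to M$ is a retraction of $u$.

The first use of $P$ is a criterion for membership in $\LL$. It amounts to the finitary case of \cite[Theorem~2.2]{RAB}.

\begin{pro}\label{Member}
Let $N\in\K$. If $N(f)$ is surjective for every $f$ in $\C$ such that $\ev_f$ is surjective, then $N\in\LL$.
\end{pro}

\begin{proof}
It suffices to show that $u:N\to P(N)$ is pure. Let $f:D\to C$ and $c\in N(C)$ satisfy $u(c)\in fP(N)(D)$. This already holds at some stage of the filtered colimit. That is, there are $g:E\to C$ and $e\in N(E)$ with $ge=c$ and $g\delta_E\in fP_E(D)$. Applying the projections, we get $ga\in fA(D)$ for all $A\in\A$ and $a\in A(E)$. In other words, every $A\in\A$ sends the pullback projection $f':E\times_CD\to E$ to a surjection. By Lemma~\ref{LS}, $\ev_{f'}$ is surjective. Hence so is $N(f')$, which gives $c=ge\in fN(D)$.
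\end{proof}

\section{Duality between $\DEF$ and $\EX$}
We first establish \eqref{Yon}, and then deduce from it the two halves of Theorem~\ref{Main}.

\subsection{A Yoneda lemma}
For $c\in M(C)$ and $\eta:\ev_C\to X$, let $[\eta,c]$ denote the corresponding element of the colimit in \eqref{Yon}.

\begin{pro}\label{Key}
For $M\in\LL$ and $X\in\LL^+$, the map
\[
\varepsilon:\colim_{(C,c)\in I_M}\LL^+(\ev_C,X)\to X(M),\qquad[\eta,c]\mapsto\eta_M(c),
\]
is a bijection, natural in $X$.
\end{pro}

\begin{proof}
Naturality is clear. Choose $\A$ so that it contains $M$, and put
\[
Q_C=\prod_{h:A\to A'\text{ in }\A,\ a\in A(C)}A'.
\]
Let $s,t:P_C\to Q_C$ have components $h\pi_a$ and $\pi_{h(a)}$, respectively, at $(h,a)$. Like $P_C$, the object $Q_C$ is contravariant in $C$. The maps $s,t$ are natural in $C$, and $s(\delta_C)=t(\delta_C)$.

Since $X$ preserves products, an element of $X(P_C)$ is a family of functions $A(C)\to X(A)$ indexed by $A\in\A$. The maps $X(s)$ and $X(t)$ agree on it exactly when the family is natural in $A$. For $\eta:\ev_C\to X$, the family $(\eta_A)_{A\in\A}$ is the element $\eta_{P_C}(\delta_C)$. So by Lemma~\ref{LS} we have an equalizer, natural in $C$,
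\[
\LL^+(\ev_C,X)\longrightarrow X(P_C)\rightrightarrows X(Q_C).
\]
Take the colimit over $I_M$, and put $Q(M)=\colim_{I_M}Q_C$. Filtered colimits commute with equalizers in $\Set$ and are preserved by $X$, so we get an equalizer
\[
\colim_{(C,c)\in I_M}\LL^+(\ev_C,X)\xrightarrow{\ j\ }X(P(M))\rightrightarrows X(Q(M)).
\]
Its parallel arrows are $X(s)$ and $X(t)$ for the induced maps $s,t:P(M)\to Q(M)$, which satisfy $su=tu$. By naturality of $\eta$,
\[
j[\eta,c]=X(i_c)\bigl(\eta_{P_C}(\delta_C)\bigr)=\eta_{P(M)}\bigl(u(c)\bigr)=X(u)\bigl(\eta_M(c)\bigr).
\]
Thus $j=X(u)\circ\varepsilon$. As $j$ is injective, so is $\varepsilon$.

Now let $x\in X(M)$. Since $su=tu$, the element $X(u)(x)$ lies in the equalizer, so it equals $j(z)=X(u)(\varepsilon(z))$ for some $z$. But $u$ has a retraction because $M\in\A$, so $X(u)$ is injective. Hence $x=\varepsilon(z)$.
\end{proof}

The product used in the next proof is the one from \cite[Proposition~3.2.2]{KR}, which follows Hu \cite[Proposition~5.5]{Hu}.

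\begin{cor}\label{Cover}
Every $X\in\LL^+$ admits a surjection $\ev_C\to X$ for some $C\in\C$. Consequently the exact category $\LL^+$ is small.
\end{cor}

\begin{proof}
Let $M=\prod_{A\in\A,\,x\in X(A)}A$. As $X$ preserves products, there is $\xi\in X(M)$ with $X(\pi_x)(\xi)=x$ for all $(A,x)$. By Proposition~\ref{Key}, $\xi=\eta_M(c)$ for some $\eta:\ev_C\to X$ and $c\in M(C)$. Then $x=\eta_A(\pi_x(c))$, so $\eta$ is surjective on $\A$, and hence on $\LL$ by Lemma~\ref{LS}.

By the same lemma, restriction to $\A$ is fully faithful on $\LL^+$. The functors $\ev_C|_\A$ have only a set of quotients, so $\LL^+$ is small.
\end{proof}

Applying the corollary to $X$, and then to the kernel pair $R$ of the resulting surjection, gives a \emph{presentation}
\begin{equation}\label{Pres}
\ev_D\twoheadrightarrow R\rightrightarrows\ev_C\twoheadrightarrow X.
\end{equation}
Every regular functor $F:\LL^+\to\Set$ exhibits $F(X)$ as the coequalizer of $F(\ev_D)\rightrightarrows F(\ev_C)$.

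\subsection{Recovering a definable category}
Each $M\in\LL$ gives a regular functor $\widehat M:\LL^+\to\Set$ by $\widehat M(X)=X(M)$, and $\widehat M\circ\ev=M$.

\begin{theorem}\label{DefHalf}
For a definable category $\LL$, the functor $\LL\to\Reg(\LL^+,\Set)$ sending $M$ to $\widehat M$ is an equivalence.
\end{theorem}

\begin{proof}
The statement is invariant under equivalence, so we may take $\LL\subseteq\K$ as above. Proposition~\ref{Key} says that $\widehat M=\colim_{I_M}\LL^+(\ev_C,-)$. By the Yoneda lemma, for every $F:\LL^+\to\Set$, restriction along $\ev$ is therefore a bijection
\begin{equation}\label{Restr}
\Nat(\widehat M,F)\;\cong\lim_{(C,c)\in I_M^{op}}F(\ev_C)\;\cong\;\Nat(M,F\circ\ev).
\end{equation}
Taking $F=\widehat{M'}$ shows that our functor is fully faithful.

Let $F$ be regular and put $N=F\circ\ev\in\K$. If $\ev_f$ is surjective then so is $N(f)=F(\ev_f)$, and thus $N\in\LL$ by Proposition~\ref{Member}. By \eqref{Restr} there is $\alpha:\widehat N\to F$ whose component at each $\ev_C$ is the identity. Both $\widehat N$ and $F$ are regular, so the presentations \eqref{Pres} show that every component of $\alpha$ is bijective.
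\end{proof}

\subsection{Recovering an exact category}
Let $\B$ be a small regular category. Lex functors that send regular epimorphisms to surjections are closed under products, directed colimits and, by \eqref{Pure}, pure subobjects. So $\Reg(\B,\Set)$ is a definable subcategory of $\Lex(\B,\Set)$.

For $K\in\Lex(\B,\Set)$, call $b\in K(B)$ \emph{generic} if every $f:C\to B$ with $b\in fK(C)$ is a regular epimorphism. The following is the completeness theorem for regular logic. Its proof is classical (cf.\ \cite{BarrRep,Mak}), and we include it to keep the paper self-contained.

\begin{lemma}\label{Gen}
For each $B\in\B$ there are $M\in\Reg(\B,\Set)$ and a generic element $b\in M(B)$.
\end{lemma}

\begin{proof}
A regular epimorphism $E\to B$ is a generic element of $\B(E,-)$. Also, a compatible family of generic elements in a directed diagram gives a generic element of the colimit, because an equation $b=fc$ in the colimit holds at some stage.

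Let $b\in K(B)$ be generic, let $p:D\to C$ be a regular epimorphism, and let $c\in K(C)$. We construct $K\to K'$ keeping $b$ generic and sending $c$ into $pK'(D)$. Write $K$ as a directed colimit of representables $\B(E_i,-)$. After passing to the indices above a suitable one, $b$ and $c$ are represented by compatible families $b_i:E_i\to B$ and $c_i:E_i\to C$. Each $b_i$ is a regular epimorphism since $b$ is generic, and hence so is each composite $E_i\times_CD\to E_i\to B$. Thus $K'=\colim_i\B(E_i\times_CD,-)$, with the map from $K$ induced by the projections, is as required.

Well-order all such pairs $(p,c)$ for $K$ and treat them in turn, taking colimits at limit ordinals. This gives $K\to K^\sharp$ keeping $b$ generic and sending $c$ into $pK^\sharp(D)$ for all these pairs. Start with $K_0=\B(B,-)$ and $b=1_B$, and put $K_{n+1}=K_n^\sharp$. Then $M=\colim_nK_n$ is regular, and the image of $b$ in it is generic.
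\end{proof}

\begin{theorem}[Makkai]\label{ExHalf}
For a small exact category $\B$, the functor $\ev:\B\to\Reg(\B,\Set)^+$ is an equivalence.
\end{theorem}

\begin{proof}
We apply the preceding results with $\C=\B$ and $\LL=\Reg(\B,\Set)$. The functor $\ev$ is regular. For $B\in\B$, let $b\in M(B)$ be as in Lemma~\ref{Gen}.

\emph{Faithful.} If $f,g:B\to D$ satisfy $\ev_f=\ev_g$, then $fb=gb$. The equalizer of $f$ and $g$ is then a regular epimorphism, so $f=g$.

\emph{Full.} Let $\theta:\ev_B\to\ev_D$ and put $d=\theta_M(b)$. Then $\varepsilon[\theta,b]=d=\varepsilon[1_{\ev_D},d]$, so $[\theta,b]=[1_{\ev_D},d]$ by Proposition~\ref{Key}. As $I_M$ is filtered, there are $c\in M(C)$, $p:C\to B$ and $g:C\to D$ with
\[
pc=b,\qquad gc=d,\qquad\theta\circ\ev_p=\ev_g.
\]
Since $b$ is generic, $p$ is a regular epimorphism. By faithfulness $g$ coequalizes the kernel pair of $p$, so $g=fp$ for some $f:B\to D$. Cancelling the surjection $\ev_p$ gives $\theta=\ev_f$.

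\emph{Essentially surjective.} Take a presentation \eqref{Pres} of $X\in\LL^+$. By fullness, the composite $\ev_D\twoheadrightarrow R\rightarrowtail\ev_{C\times C}$ is $\ev_f$ for some $f:D\to C\times C$. If $S\rightarrowtail C\times C$ is the image of $f$, then $\ev_S\cong R$ as subobjects of $\ev_{C\times C}$. A fully faithful lex functor reflects equivalence relations, so $S$ is one. By exactness, $S$ is the kernel pair of a regular epimorphism $C\to C/S$. The surjections $\ev_C\to\ev_{C/S}$ and $\ev_C\to X$ have the same kernel pair, whence $X\cong\ev_{C/S}$.
\end{proof}

\begin{rmk}
Exactness of $\B$ was used only in the last step. The first two steps prove Barr's embedding theorem for small regular categories.
\end{rmk}

It remains to put the two halves together.

\begin{theorem}\label{Main}
The $2$-functors
\[
\Reg(-,\Set):\EX^{op}\leftrightarrows\DEF:(-,\Set)^{\prod\to}
\]
form a $2$-equivalence.
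\end{theorem}

\begin{proof}
We have seen that $\Reg(\B,\Set)$ is definable for small exact $\B$, and that $\LL^+$ is small and exact for definable $\LL$. Both $2$-functors act on $1$-cells by precomposition and on $2$-cells by whiskering. Precomposition produces $1$-cells of the right kind, since products and directed colimits in $\Reg(\B,\Set)$, and finite limits and regular epimorphisms in $\LL^+$, are pointwise. The evaluation functors $\B\to\Reg(\B,\Set)^+$ and $\LL\to\Reg(\LL^+,\Set)$ are $2$-natural by their defining formulas. By Theorems~\ref{ExHalf} and~\ref{DefHalf} they are equivalences of categories, and hence equivalences in $\EX$ and $\DEF$ respectively.
\end{proof}

\section{The additive case}
The theorem of Prest and Rajani, also treated in \cite[\S4]{KR}, needs no separate argument.

\subsection{Duality between $\DEFA$ and $\ABEX$}
Let $\ABEX$ be the $2$-category of small abelian categories and exact functors. Let $\DEFA$ be the $2$-category of categories equivalent to definable subcategories of module categories over small preadditive categories, with additive functors preserving products and directed colimits. Square brackets denote categories of additive functors.

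\begin{cor}\cite{PR}
The $2$-functors
\[
\Ex[-,\Ab]:\ABEX^{op}\leftrightarrows\DEFA:[-,\Ab]^{\prod\to}
\]
form a $2$-equivalence.
\end{cor}

\begin{proof}
For $\D\in\DEFA$, the category $[\D,\Ab]^{\prod\to}$ is closed under pointwise finite sums, kernels and cokernels, so it is abelian. For $\B\in\ABEX$, a module $M\in[\B,\Ab]$ is exact precisely when, for each exact sequence $B'\to B\to B''$, it is injective with respect to the induced map
\[
\operatorname{coker}\bigl(\B(B'',-)\to\B(B,-)\bigr)\to\B(B',-).
\]
These are maps between finitely presentable modules, so $\Ex[\B,\Ab]$ is closed under products, directed colimits and pure submodules.

A functor from an additive category to $\Set$ that preserves finite products lifts uniquely to an additive functor to $\Ab$, and natural transformations lift with it. The forgetful functor $\Ab\to\Set$ preserves and reflects limits, directed colimits and regular epimorphisms. Hence $\Ex[\B,\Ab]\simeq\Reg(\B,\Set)$ and $[\D,\Ab]^{\prod\to}\simeq\D^+$, compatibly with precomposition and evaluation. Now apply Corollary~\ref{Cover} and Theorems~\ref{DefHalf} and~\ref{ExHalf} as in the proof of Theorem~\ref{Main}.
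\end{proof}

\section{Future directions}
The objects $P_C$ are products of powers by sets. Over the bases of enrichment considered in \cite{LT} only powers by projective objects are available, and we have not checked whether Proposition~\ref{Key} can be proved there in the same way. For coherent logic the models are not closed under products, and one may ask what should replace $P(M)$.

\end{document}
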